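\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\link}{link}

\title[Asymptotic symmetric chain decompositions]
{Asymptotic symmetric chain decompositions via torus averaging}
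\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Young's lattice $L(m,n)$ belongs to two large families of rank-unimodal posets: the posets of weight bases of irreducible representations, and the quotients of Boolean lattices. We show that, under mild conditions, posets in both families can be covered by disjoint symmetric chains up to a vanishing fraction of their elements. In the first family this holds for every weight basis, once the rank of the Lie algebra is large and the height of the poset is large compared to that rank. In particular, it holds for plane partitions in any box with two long sides. In the second family we obtain the asymptotic form of the Canfield--Mason conjecture for all permutation groups without large alternating sections, including all solvable groups, and for all primitive groups.
\end{abstract}

\maketitle

\section{Introduction}

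Let $L(m,n)$ be the lattice of Ferrers diagrams which fit in an $m\times n$ rectangle. A saturated chain in a ranked poset is \emph{symmetric} if its two ends lie on opposite sides of the middle rank, at equal distance from it. Stanley \cite{S1} asked whether $L(m,n)$ is a disjoint union of symmetric chains. Such decompositions have been published for $\min(m,n)\le 6$ (see \cite{W} and its references). O'Hara \cite{O} found one for the underlying ranked set. Dhand \cite{D1} refined her decomposition so that it respects the partial order, but the resulting chains need not be symmetric.

The question makes sense in two much wider settings. First, let $\fg$ be a complex semisimple Lie algebra with Chevalley generators $e_i,f_i,h_i$. A basis of weight vectors in a $\fg$-module becomes a ranked poset if we declare that $b'$ covers $b$ whenever $b'$ occurs in some $e_ib$ (compare the supporting graphs of \cite{Do}). Exterior powers give $L(m,n)$, and the Gelfand--Tsetlin bases give the lattices of semistandard tableaux and of boxed plane partitions. Second, $L(m,n)$ is the quotient of the Boolean lattice $B_{mn}$ by a wreath product. Canfield and Mason \cite{CM} conjectured that $B_n/G$ has a symmetric chain decomposition for every $G\le S_n$. The published cases are built from cyclic groups by special product and wreath product constructions \cite{J,D2,DMT,DT}.

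All of these posets carry an action of $\fsl_2$, so any two opposite ranks can be matched by disjoint chains \cite{S1,S2,Pr}. This property does not imply the existence of a symmetric chain decomposition (see \cite{HRTW}), because the chains for different pairs of ranks may collide. When the rank distribution is nearly normal, the best single pair of ranks covers about $48\%$ of the poset.

In this paper we raise that proportion to $1-o(1)$. We call a ranked poset \emph{$\ep$-decomposable} if it has disjoint symmetric chains which cover all but at most a fraction $\ep$ of its elements. Asymptotic decompositions of this kind were studied in \cite{DST} for dilations of a fixed polytope.

\begin{thmA}
For every $\ep>0$ there is a constant $K$ with the following property. Let $\fg$ be simple of rank $r$, let $P$ be any weight basis of an irreducible $\fg$-module, and let $\ell$ be the difference between the largest and smallest ranks in $P$. If $r\ge K$ and $\ell\ge Kr$, then $P$ is $\ep$-decomposable.
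\end{thmA}

For example, the lattice of plane partitions in an $a\times b\times c$ box is $\ep$-decomposable as soon as two of the sides are large, whatever their ratio and whatever the third side.

We say that $G\le S_n$ has a \emph{giant of degree $N$} if some orbit of $G$ contains blocks $v\subset u$ such that the stabilizer of $u$ induces $A_N$ or $S_N$ on the $N$ translates of $v$ inside $u$. Singletons and whole orbits count as blocks.

\begin{thmB}
Let $\ep>0$ and let $n$ be sufficiently large. If $G\le S_n$ has no giant of degree greater than $n^{1/25}$, then $B_n/G$ is $\ep$-decomposable.
\end{thmB}

This applies to every solvable group. It also settles the case of all primitive groups, since $B_n/A_n$ and $B_n/S_n$ are chains. In particular, it applies to the poset of unlabeled graphs. The group may be intransitive, and a typical subset may have an exponentially large stabilizer.

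Both theorems are asymptotic. We do not prove the exact conjectures, and our chains are not explicit.

We build the chains outward from the middle, as Anderson \cite{A} and Griggs \cite{G} did for posets with the normalized matching property. That property is not available here, and the main new step is a substitute for it. The span of any subset of a weight basis is stable under the maximal torus. Averaging over the torus turns the principal raising operator into a sum of many terms with independent phases. A central limit theorem then shows that \emph{every} torus-stable subspace is spread over the isotypic components of $\fsl_2$ in nearly the expected proportions.

The paper is organized as follows. Section \ref{spin} contains the limit theorem. In section \ref{covering} we use it to prove a general covering theorem. We deduce Theorem A in section \ref{irreducible} and Theorem B in section \ref{quotients}.

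\section{Level, spin, and defect}\label{spin}

Let $\fg$ be semisimple, with Chevalley generators indexed by $I$. Write the sum of the positive coroots as $H=\sum c_ih_i$, so that the $c_i$ are positive integers. Together with $H$, the elements:
\[ E=\sum_i\sqrt{c_i}\,e_i, \qquad F=\sum_i\sqrt{c_i}\,f_i \]
span a principal $\fsl_2$. Let $V$ be a finite-dimensional $\fg$-module, with a Hermitian inner product such that $e_i^*=f_i$. For an operator $A$ on $V$ we write:
\[ \bE A=\frac{\tr A}{\dim V},\qquad \|A\|_p=(\bE|A|^p)^{1/p},\qquad \Var A=\|A-\bE A\|_2^2. \]
The \emph{level} of a weight vector is its $H$-eigenvalue. The \emph{spin} is the operator $\Lambda$ which acts by $\ell$ on every irreducible submodule of highest weight $\ell$ for the principal $\fsl_2$. Spectral projections are denoted by $\one(\Lambda\ge t)$, and so on. We put $\sigma^2=\bE H^2$ and, when $\sigma>0$:
\[ R=\sigma^{-1}\sqrt{\Lambda^2-H^2}. \]

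Let $\cA_i$ be the unital algebra of operators generated by $e_i$ and $f_i$. If $i\ne j$ are not adjacent in the Dynkin diagram, then $\cA_i$ commutes with $\cA_j$. Both $e_i+f_i$ and $\ii(e_i-f_i)$ are conjugate to $h_i$ by unitary elements of $\cA_i$. We refer to this fact as \emph{rotation}. It holds equally for the triple attached to any root, and for $E,H,F$.

Put $X_i=\sqrt{c_i}(e_i+f_i)$ and $X=\sum X_i=E+F$. Operators of nonzero weight have trace zero, so rotation gives:
\begin{equation}\label{sigma}
\sigma^2=\bE X^2=\sum_i \bE X_i^2=\sum_i c_i\,\bE h_i^2 .
\end{equation}
Fix a proper two-coloring $I=I_0\sqcup I_1$ of the Dynkin diagram, and let $Y_a=\sum_{i\in I_a}X_i$. We define the \emph{defect} of $V$ to be:
\[ D=\sum_i c_i^2\,\bE h_i^4+\sum_{a=0}^1\Var\Big(\sum_{i\in I_a}c_ih_i^2\Big)+\big\|[Y_0,Y_1]\big\|_2^2 . \]
Both $\sigma^2$ and $D$ are additive under external tensor products. Also $D\ge\sigma^2$, since the $h_i$ have integer eigenvalues.

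Let $\ov A$ denote the average of the conjugates of $A$ under the compact maximal torus. Conjugation by a random element of this torus multiplies the $e_i$ by independent uniform phases. The map $A\mapsto\ov A$ preserves traces and positivity, and does not increase any of the norms $\|\cdot\|_p$ or the operator norm.

\begin{prop}\label{clt}
If $\sigma>0$, then for every real $t$:
\[ \Big\|\,\ov{e^{\ii tX/\sigma}}-e^{-t^2/2}\Big\|_1\le 2t^2\frac{\sqrt D}{\sigma^2}+t^4\frac{D}{\sigma^4}. \]
\end{prop}

\begin{proof}
Let $u=t/\sigma$. Duhamel's formula gives the usual product estimate:
\[ \|e^{\ii uX}-e^{\ii uY_0}e^{\ii uY_1}\|_1\le\tfrac12u^2\|[Y_0,Y_1]\|_1\le\tfrac12u^2\sqrt D. \]
The summands of each $Y_a$ commute and the phases are independent, so:
\[ \ov{e^{\ii uY_0}e^{\ii uY_1}}=\prod_{i\in I_0}T_i\prod_{i\in I_1}T_i,\qquad T_i=\ov{e^{\ii uX_i}}=\ov{\cos uX_i}. \]
Let $W_i=\frac12u^2\,\ov{X_i^2}$, which is a positive semidefinite element of $\cA_i$. We have:
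\[ 0\le T_i-1+W_i\le\tfrac1{24}u^4\,\ov{X_i^4},\qquad 0\le e^{-W_i}-1+W_i\le\tfrac12W_i^2 . \]
By rotation, $\bE X_i^4=c_i^2\bE h_i^4$, and hence $\bE W_i^2\le\frac14u^4c_i^2\bE h_i^4$. It follows that $\|T_i-e^{-W_i}\|_1\le u^4c_i^2\bE h_i^4$. All the factors are contractions, so replacing every $T_i$ by $e^{-W_i}$ changes the product by at most $u^4D$. The new product is $e^{-Z_0}e^{-Z_1}$, where $Z_a=\sum_{i\in I_a}W_i$.

For distinct $i,j\in I_a$, independence of the phases and rotation in both $\cA_i$ and $\cA_j$ give $\bE W_iW_j=\frac14u^4c_ic_j\bE h_i^2h_j^2$. Also $\bE W_i=\frac12u^2c_i\bE h_i^2$. Therefore:
\[ \Var Z_a\le\tfrac14u^4\Var\Big(\sum_{i\in I_a}c_ih_i^2\Big)\le\tfrac14u^4D, \]
and $\|e^{-Z_a}-e^{-\bE Z_a}\|_1\le\frac12u^2\sqrt D$. Finally, $\bE Z_0+\bE Z_1=t^2/2$ by \eqref{sigma}.
\end{proof}

We now convert this into a statement about spin. Let $\Phi$ be the standard normal distribution function.

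\begin{prop}\label{general}
For every $\eta>0$ there is a $\delta>0$ such that the following hold whenever $\sigma>0$ and $D\le\delta\sigma^4$.

(1) For all real $x$, we have $|\bE\one(H\le x\sigma)-\Phi(x)|\le\eta$.

(2) Let $Q_1,\dots,Q_k$ be positive semidefinite operators which preserve each weight space of $\fg$, and suppose $\sum Q_j\le1$. Then for all $y_1,\dots,y_k\ge0$:
\[ \sum_j\bE\big[Q_j\one(R^2\ge y_j)\big]\ge\sum_je^{-y_j/2}\,\bE Q_j-\eta . \]
\end{prop}

\begin{proof}
It suffices to consider a sequence of pairs $(\fg,V)$ with $D/\sigma^4\to0$. Note that $\sigma\to\infty$, since $D\ge\sigma^2$.

(1) The operators $X$ and $H$ are conjugate, so this follows by taking traces in Proposition \ref{clt}.

(2) Discard the terms with $e^{-y_j/2}\le\eta/4$, and round the other $y_j$ up to multiples of $\eta/2$. This does not increase the left side, and it decreases the right side by at most $\eta/2$. After merging the terms with equal $y_j$, their number is bounded in terms of $\eta$. So it is enough to show, for fixed $y$ and any sequence of operators $0\le Q\le1$ preserving the weight spaces, that:
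\begin{equation}\label{single}
\bE[Q\one(R^2\ge y)]=e^{-y/2}\,\bE Q+o(1).
\end{equation}

Fix $t$. Since $Q$ commutes with the torus, Proposition \ref{clt} gives:
\[ \bE[Qe^{\ii tX/\sigma}]=e^{-t^2/2}\,\bE Q+o(1). \]
Since $Q$ commutes with $H$, the left side also equals $\bE[Q\varphi(\Lambda,H)]$. Here $\varphi(\ell,s)$ is the diagonal entry of $e^{\ii tX/\sigma}$ at level $s$ in the irreducible $\fsl_2$-module of highest weight $\ell$.

In that module $X$ is tridiagonal with zero diagonal, and its entry between the levels $s$ and $s+2$ is $\frac12\sqrt{(\ell-s)(\ell+s+2)}$. Fix $C$ and $j$, suppose that $\ell\le C\sigma$, and let $x=\sqrt{\ell^2-s^2}/\sigma$. The off-diagonal entries of $X/\sigma$ within $j$ steps of level $s$ all equal $x/2+O(\sigma^{-1/2})$. This remains true if we continue the matrix by zeros beyond its ends. Hence the diagonal entry of $(X/\sigma)^{2j}$ is $\binom{2j}{j}(x/2)^{2j}+o(1)$, while odd powers have zero diagonal. The operator norm of $X/\sigma$ is at most $C$, so we may sum the exponential series. We get $\varphi(\ell,s)=J_0(tx)+o(1)$ uniformly for $\ell\le C\sigma$, where $J_0$ is the Bessel function.

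Now $|\varphi|\le1$, $|J_0|\le1$, and $\bE\Lambda(\Lambda+2)=3\sigma^2$. Letting $C\to\infty$, we conclude that:
\[ \bE[QJ_0(tR)]=e^{-t^2/2}\,\bE Q+o(1). \]
Consider the rotation-invariant measure on $\mathbb R^2$ which gives mass $\bE[Q\one(R\in B)]$ to the set of points with modulus in $B$. It is a positive measure, and $\bE[QJ_0(tR)]$ is its Fourier transform at a point of modulus $|t|$. Along any subsequence on which $\bE Q$ converges, L\'evy's continuity theorem shows that this measure tends to $\lim\bE Q$ times the standard Gaussian measure. This proves \eqref{single}.
\end{proof}

\section{The covering theorem}\label{covering}

Let $P$ be a weight basis of $V$, not necessarily orthogonal, ordered as in the introduction. We assume that all levels have the same parity, and we only consider integers $s,t$ of that parity. Let $P_s$ be the set of elements of level $s$. Covers raise the level by $2$, and a symmetric chain runs from some level $-s$ to level $s$.

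For $A\subset P_s$, let $\link(A,t)$ be the largest number of disjoint saturated chains joining $A$ to $P_t$. We use the same notation in quotients of $P$.

\begin{lem}\label{linking}
Let $0\le s\le t$.

(1) If $A\subset P_{-s}$, then $\link(A,s)=|A|$.

(2) If $A\subset P_{\pm s}$, then there is an orthogonal projection $Q$ such that:
\[ \link(A,\pm t)\ge\tr\big(Q\one(\Lambda\ge t)\big). \]
It preserves each weight space, and its rank there is the number of elements of $A$ of that weight.
\end{lem}

\begin{proof}
As in \cite{S1}, the Cauchy--Binet formula shows that a nonzero $k\times k$ minor of a power of $E$ between two levels yields $k$ disjoint saturated chains from its columns to its rows. This proves (1), because $E^s$ is injective on level $-s$.

For (2), let $j=(t-s)/2$ and $\Pi=\one(\Lambda\ge t)$. For the upper sign, let $U$ be the span of $A$. The columns of $E^j$ indexed by $A$ have rank $\dim E^jU$. This equals $\dim\Pi U$, because $E^j$ and $\Pi$ have the same kernel on level $s$. For the lower sign, let $U$ be the span of the vectors corresponding to $A$ in the dual basis with respect to the inner product. These are weight vectors of the same weights. The rows of $E^j$ indexed by $A$ have rank $\dim F^jU=\dim\Pi U$.

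In both cases let $Q$ be the orthogonal projection onto $U$. Then $0\le Q\Pi Q\le1$, and this operator has rank $\dim\Pi U$. So $\dim \Pi U\ge\tr(Q\Pi)$.
\end{proof}

The next lemma is a version of the inductive step of \cite{A,G} which tolerates errors and crosses many levels at once.

\begin{lem}\label{extend}
Suppose that a ranked poset has $k$ disjoint symmetric chains with ends at the levels $\pm s$, and let $t>s$. Suppose that:
\[ \link(A,\pm t)\ge p|A|-\Delta^\pm \]
for every set $A$ of their top (resp.\ bottom) elements. Then at least $pk-\Delta^+-\Delta^-$ of the chains can be extended to the levels $\pm t$, keeping all $k$ chains disjoint.
\end{lem}

\begin{proof}
The functions $\link(\cdot,\pm t)$ define rank functions $r^\pm$ of two matroids on the set of $k$ chains \cite{Pe}. By the matroid intersection theorem \cite{Ed}, there is a common independent set of size $\min_A(r^+(A)+r^-(A^c))\ge pk-\Delta^+-\Delta^-$. The new elements have levels outside $[-s,s]$, so they avoid the other chains.
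\end{proof}

We can now prove the main result. For Theorem A we only need the case where $\zeta$ is the constant $\sigma$, there is one summand, and $\Gamma$ is trivial. For Theorem B the variance may differ from one part of the poset to another, and $\zeta$ keeps track of it.

\begin{thm}\label{cover}
For every $\ep>0$ there is a $\delta>0$ with the following property. Let $V=\bigoplus V^\alpha$ be an orthogonal sum of submodules, with invariants $\sigma_\alpha$ and $D_\alpha$. Let $\zeta$ be a function of the weight, and let $\Gamma$ be a finite group acting on the poset $P$ which preserves level and $\zeta$. Call a weight space $V^\alpha_\mu$ \emph{good} if:
\[ \sigma_\alpha>0,\qquad D_\alpha\le\delta\sigma_\alpha^4,\qquad |\log(\zeta(\mu)/\sigma_\alpha)|\le\delta. \]
Suppose that:

(a) $\zeta\ge1/\delta$, and $\zeta$ changes by at most $\delta$ along each cover of $P$;

(b) the good weight spaces have total dimension at least $(1-\delta)|P|$;

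(c) $|\Gamma|\,|P/\Gamma|\le(1+\delta)|P|$.

Then $P/\Gamma$ is $\ep$-decomposable.
\end{thm}

\begin{proof}
Fix $\gamma,\theta>0$ and an integer $M$. Below, $o(1)$ refers to the limit $\delta\to0$ with these three parameters fixed. Let $N=|P|/|\Gamma|$. Write $\wt A\subset P$ for the preimage of a subset $A$ of a level of $P/\Gamma$. The preimage of a separating set is a separating set, so Menger's theorem gives:
\begin{equation}\label{descent}
|\Gamma|\link(A,t)\ge\link(\wt A,t).
\end{equation}

\emph{Step 1: classes.} For $k\in\mathbb Z$, let $\zeta_k=e^{(k+u)\theta}$, and let $\Omega_k$ be the set of elements of $P/\Gamma$ with $\zeta_k\le\zeta<\zeta_{k+1}$. Call an element \emph{interior} if $\log\zeta$ has distance at least $\sqrt\delta$ from every $\log\zeta_k$. By averaging, we can choose $u\in[0,1]$ so that only $o(N)$ elements are not interior. Define the even integer:
\[ q_k=2\lceil\gamma\zeta_k/2\rceil=(\gamma+o(1))\zeta_k. \]
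Along a saturated chain whose levels have absolute value at most $(M+1)q_k$, the function $\zeta$ changes by $O(\delta\zeta_k)$. So if such a chain contains an interior element of $\Omega_k$, then it lies in $\Omega_k$.

\emph{Step 2: the total error.} For $s\ge0$, define:
\[ y_{k,s}=\frac{(s+q_k)^2-s^2}{\zeta_k^2},\qquad p_{k,s}=e^{-y_{k,s}/2}, \]
\[ \Delta^\pm_{k,s}=\max_A\Big(p_{k,s}|A|-\link\big(A,\pm(s+q_k)\big)\Big)\ge0, \]
where $A$ ranges over the subsets of $\Omega_k$ at level $\pm s$. We claim that, for each sign:
\begin{equation}\label{total}
\sum_{k,s}\Delta^\pm_{k,s}\le(\theta+o(1))N.
\end{equation}
Choose maximizing sets $A_{k,s}$, and let $Q_{k,s}$ be the projection attached to $\wt A_{k,s}$ by Lemma \ref{linking}. These projections are supported on disjoint sets of weights, so their sum is at most $1$. By \eqref{descent} and (c):
\begin{equation}\label{lifted}
|\Gamma|\sum_{k,s}\Delta^\pm_{k,s}\le\delta|P|+\sum_{k,s}p_{k,s}\tr Q_{k,s}-\sum_{k,s}\tr\big(Q_{k,s}\one(\Lambda\ge s+q_k)\big).
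\end{equation}
Let $Q^\alpha_{k,s}$ be the compression of $Q_{k,s}$ to $V^\alpha$. On the level $\pm s$ of $V^\alpha$, the condition $\Lambda\ge s+q_k$ says that $R^2\ge y_{k,s}\zeta_k^2/\sigma_\alpha^2$. We apply Proposition \ref{general}(2) to each summand which has a good weight space, and drop the others. This shows that the last sum in \eqref{lifted} is at least:
\[ \sum_{\alpha,k,s}\exp\Big(-\frac{y_{k,s}\zeta_k^2}{2\sigma_\alpha^2}\Big)\tr Q^\alpha_{k,s}-o(|P|). \]
Split each trace over the weight spaces $V_\mu^\alpha$. If a good weight space contributes to $\tr Q^\alpha_{k,s}$, then $|\log(\zeta_k/\sigma_\alpha)|\le\theta+\delta$. The function $x\mapsto\exp(-ye^{2x}/2)$ is $1$-Lipschitz for every $y\ge0$, so the exponential is then at least $p_{k,s}-\theta-\delta$. By (b), all other weight spaces contribute at most $\delta|P|$ to $\sum\tr Q_{k,s}$. This proves \eqref{total}.

\emph{Step 3: the initial chains.} For $0\le s<q_k$, let $n_{k,s}=\link(A,s)$, where $A$ is the set of interior elements of $\Omega_k$ at level $-s$. By Lemma \ref{linking}(1) and \eqref{descent}, we have $n_{k,s}\ge|\wt A|/|\Gamma|$. On a good weight space of class $k$ we have $q_k\ge\gamma e^{-2\theta}\sigma_\alpha$. So Proposition \ref{general}(1) and (b) give:
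\begin{equation}\label{start}
\sum_k\sum_{0\le s<q_k}n_{k,s}\ge\Big(\Phi(\gamma e^{-2\theta})-\tfrac12-o(1)\Big)N.
\end{equation}

\emph{Step 4: extension.} Fix $k$ and $0\le s<q_k$, and let $s_j=s+jq_k$. Start with the $n_{k,s}$ chains of Step 3 and apply Lemma \ref{extend} $M$ times, each time to the chains which were extended at the previous stage. We keep the chains which stop. By Step 1, everything stays in $\Omega_k$. The product of the factors $p_{k,s_i}$ telescopes, so the number of chains which reach the levels $\pm s_j$ is at least:
\[ n_{k,s}\exp\Big(-\frac{(j+1)^2q_k^2}{2\zeta_k^2}\Big)-\sum_{i=0}^{M-1}\big(\Delta^+_{k,s_i}+\Delta^-_{k,s_i}\big). \]
Stage $j$ adds $q_k$ elements to each of these chains. There are $q_k/2$ choices of $s$, and distinct pairs $(s,i)$ give distinct $s_i$. For each $k$, choose an $s$ which covers at least the average number of elements. Chains from different classes are disjoint. By \eqref{total} and \eqref{start}, together they cover at least:
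\[ \Big(\big(2\Phi(\gamma e^{-2\theta})-1\big)\sum_{j=1}^Me^{-(j+1)^2\gamma^2/2}-4M\theta-o(1)\Big)N \]
elements. Now $(2\Phi(\gamma)-1)\sum_{j\ge1}e^{-(j+1)^2\gamma^2/2}\to1$ as $\gamma\to0$. We therefore choose $\gamma$ small, then $M$ large, then $\theta$ small, and finally $\delta$ small. By (c), the chains then cover at least $(1-\ep)|P/\Gamma|$ elements.
\end{proof}

\section{Irreducible representations}\label{irreducible}

To prove Theorem A, we need a bound on the defect which is uniform in the highest weight. All implied constants in this section are absolute.

\begin{prop}\label{defect}
Let $\fg$ be simple of rank $r\ge10$, and let $V$ be irreducible with highest level $\ell>0$. Then:
\[ D/\sigma^4=O(1/r+r/\ell). \]
\end{prop}

\begin{proof}
The algebra $\fg$ is classical. We use the standard coordinates, in which $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<r$. Call a root \emph{ordinary} if it has the form $\pm\epsilon_a\pm\epsilon_b$ with $a\ne b$, and call $\{a,b\}$ its support. The Weyl group is transitive on ordinary roots, and on ordered pairs of ordinary roots with disjoint supports. Let:
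\[ m_2=\bE h_1^2,\qquad m_{22}=\bE h_1^2h_3^2,\qquad m_4=\bE h_1^4. \]
Normalize the invariant form so that ordinary roots have square length $2$. Then $\bE xy=\frac12m_2(x,y)$ for all $x,y\in\fg$. From the list of positive coroots, $c_i=O(r^2)$ and $\sum c_i\asymp r^3$. So $\sigma^2\asymp r^3m_2$ by \eqref{sigma}.

Let $\lambda$ be the highest weight. Choose an orthonormal basis $(x_j)$ of $\fg$ which acts by Hermitian operators and contains $(e_\alpha+f_\alpha)/\sqrt2$ and $\ii(e_\alpha-f_\alpha)/\sqrt2$ for every positive ordinary root $\alpha$. The Casimir element $\sum x_j^2$ acts by the scalar:
\[ \tfrac12m_2\dim\fg=(\lambda,\lambda+2\rho)\ge\sum_{\alpha>0}(\lambda,\alpha)\ge\ell/2. \]
It follows that:
\begin{equation}\label{m2}
1/(rm_2)=O(r/\ell).
\end{equation}
Now multiply the Casimir element by $h_1^2$ and take the trace. Every term $\bE h_1^2x_j^2$ is nonnegative. All but $O(r)$ of the $x_j$ come from ordinary roots with support disjoint from $\{1,2\}$, and for these $\bE h_1^2x_j^2=m_{22}/2$ by rotation. Since $\dim\fg\asymp r^2$, we get:
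\begin{equation}\label{m22}
m_{22}\le(1+O(1/r))\,m_2^2.
\end{equation}

To bound $m_4$, consider the copy of $\fsl_4$ on the nodes $1,2,3$, with matrix units $e_{ab}$. The polynomial $\bE x^4$ is invariant, so there are constants $A,B$ such that:
\[ \bE x^4=A\operatorname{Tr}(x^4)+B\operatorname{Tr}(x^2)^2\qquad(x\in\fsl_4), \]
where $\operatorname{Tr}$ is the trace of a $4\times4$ matrix. Taking $x=h_1$ and $x=h_1+h_3$ gives $m_4=2A+4B$ and $2m_4+6m_{22}=4A+16B$. Hence $m_4=2A+3m_{22}$.

Taking $x=e_{12}+e_{23}+e_{34}+e_{41}$, we see that $4A$ is the sum of the normalized traces of the $24$ products which use each summand once. Each product can be reordered to $e_{12}e_{34}e_{23}e_{41}$ by at most six swaps. Each swap produces either zero or, up to sign, a product of three off-diagonal matrix units acting on $V$. By rotation, $\|e_{ab}\|_p\le\|h_1\|_p$, and both $\|e_{12}e_{34}\|_2$ and $\|e_{23}e_{41}\|_2$ are at most $\sqrt{m_{22}}$. H\"older's inequality, with exponents $(2,2)$ and $(2,4,4)$, now gives:
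\[ 4|A|\le24m_{22}+144\sqrt{m_2m_4}. \]
Therefore $m_4=O(m_{22}+m_2)=O(m_2^2+m_2)$. The same bound holds for $\bE h_r^4$, because $h_r$ is an ordinary coroot, a sum of two, or half of such a sum.

So the first term of $D$ is $O(r^5(m_2^2+m_2))$. The same holds for the second term. Indeed, the node $r$ can be split off at the cost of a factor $2$, and for nonadjacent $i\ne j$ below $r$ the covariance of $h_i^2$ and $h_j^2$ is at most $O(m_2^2/r)$ by \eqref{m22}. Finally:
\[ [Y_0,Y_1]=\sum\sqrt{c_ic_j}\,\big([e_i,e_j]+[f_i,f_j]\big), \]
summed over the $r-1$ adjacent pairs with $i\in I_0$ and $j\in I_1$. These brackets have distinct weights, so they are orthogonal, and each has squared norm $O(m_2)$. Thus the third term is $O(r^5m_2)$. We conclude that $D/\sigma^4=O(1/r+1/(rm_2))$, and \eqref{m2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
The levels of $P$ are $-\ell,-\ell+2,\dots,\ell$. By Proposition \ref{defect}, $\sigma^{-2}\le D/\sigma^4=O(1/K)$. Apply Theorem \ref{cover} with one summand, $\zeta=\sigma$, and $\Gamma=1$.
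\end{proof}

\begin{cor}
For every $\ep>0$ there is a $K$ such that the following posets are $\ep$-decomposable.

(1) The lattice of semistandard tableaux of shape $(\lambda_1\ge\dots\ge\lambda_N\ge0)$ with entries at most $N$, ordered entrywise, if $N\ge K$ and $\sum_{i<j}(\lambda_i-\lambda_j)\ge KN$.

(2) The lattice of plane partitions in an $a\times b\times c$ box, if two of the sides are at least $K$. For $a=1$ this is $L(b,c)$.

(3) The Bruhat order on $S_N/(S_{a_1}\times\dots\times S_{a_p})$, where $a_1\ge\dots\ge a_p$ have sum $N$, if $N-a_1\ge K$.
\end{cor}

\begin{proof}
(1) In the Gelfand--Tsetlin basis, $e_i$ sends a tableau to a combination of tableaux obtained by changing one entry $i+1$ to $i$ (see \cite{HL}). Apply Theorem A with $r=N-1$ and $\ell=\sum_{i<j}(\lambda_i-\lambda_j)$.

(2) Order the sides so that $a\le b\le c$, and take $\lambda=(c^a)$ and $N=a+b$ in (1). Then $N\ge b$ and $\ell/N=abc/(a+b)\ge b/2$.

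(3) Let $N_k=a_1+\dots+a_k$. Parabolic factorization and the subword property give a bijection from $\prod_{k\ge2}L(a_k,N_{k-1})$ to this poset which preserves rank and order. The product is a weight basis of an external tensor product of exterior powers. Its $k$-th factor has $\sigma_k^2=a_kN_{k-1}(N_k+1)/3\asymp N_k^3-N_{k-1}^3$. It also has $D_k=O(\sigma_k^4/a_k)=O(N^2\sigma_k^2)$, by Proposition \ref{defect} and the fact that only finitely many exterior powers have $r<10$. By additivity, $D/\sigma^4=O(N^2/(N^3-a_1^3))=O(1/K)$, and Theorem \ref{cover} applies.
\end{proof}

\section{Quotients of the Boolean lattice}\label{quotients}

We will replace $G$ by a normal subgroup whose orbits have size $o(\sqrt n)$, and attach a copy of $\fsl_2$ to each orbit. Most of the work goes into checking condition (c) of the covering theorem.

Let $c(\pi)$ denote the number of cycles of a permutation $\pi$, including fixed points. The first lemma is a form of a theorem of Cameron \cite{C}.

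\begin{lem}\label{primitive}
Let $T$ be a primitive group of sufficiently large degree $N$ which does not contain $A_N$. Then:
\[ |T|\le2^{N/4}\qquad\text{and}\qquad\sum_{1\ne\pi\in T}2^{c(\pi)-N}\le\exp(-N^{1/3}). \]
\end{lem}

\begin{proof}
Note that $N-c(\pi)$ is at least half the number of points moved by $\pi$. For large $N$, every $\pi\ne1$ moves at least $\sqrt N$ points \cite{LS}. By \cite[Theorem 1.1]{M}, either $|T|\le N^{1+\log_2N}$, or $T\le S_m\wr S_l$ acts on $l$-tuples of $k$-subsets of an $m$-set, with $k\le m/2$ and $kl\ge2$. Unless $kl=2$, we have $\log|T|=O(N^{1/3}\log^2N)$, and both claims follow.

If $kl=2$, then $m\asymp\sqrt N$, and the first claim is clear. An element which moves $j$ of the $lm$ underlying points moves at least $j(m-2)/2$ of the $N$ points. There are at most $(2m)^j$ such elements. So the sum is at most $\sum_{j\ge1}(2m\,2^{-(m-2)/4})^j$.
\end{proof}

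Let $G$ be as in Theorem B, and let $d=n^{1/25}$, which we assume to be large. In each orbit of $G$ choose a maximal chain of block systems, and call all the resulting blocks \emph{nodes}. They form a forest under inclusion. If $u$ is not a singleton, then its stabilizer induces a primitive group $T$ on its $N$ children, and we write $v$ for any one of them. If $N>d$, then Lemma \ref{primitive} applies to $T$. In all cases $|T|\le d^{N-1}$.

Let $K_u$ be the group induced on $u$ by its stabilizer. The \emph{type} of a subset of $u$ is its $K_u$-orbit. Let $s_u$ be the number of types, and define:
\[ \eta_u=\max\frac{|O/L|}{|2^u/L|}, \]
where $O$ ranges over the types and $L$ over the subgroups of $K_u$.

We will use two observations. First, if $(g,S)$ is uniform among the pairs with $g\in L$ and $gS=S$, then the orbit of $S$ is uniform. Given $g$, the set $S$ is a uniformly random union of cycles of $g$. Since the type of $S$ determines $|S|$, this shows that $\eta_u\le1/2$.

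Second, suppose that $L$ stabilizes a node $v$ and acts on it through $K_v$, and that the $L$-orbit of a subset $S$ of some larger $L$-set is uniform. The orbits lying over a given orbit of $S\setminus v$ correspond to the elements of $2^v/L'$, where $L'$ is the stabilizer of $S\setminus v$. Therefore, for every type $O$:
\begin{equation}\label{gibbs}
\Pr\big(S\cap v\in O\ \big|\ \text{the orbit of }S\setminus v\big)\le\eta_v.
\end{equation}

Part (1) of the next lemma is a weak variant of a bound of Babai and Pyber \cite{BP}.

\begin{lem}\label{types}
(1) If $|u|\ge2d$, then $s_u/d\ge2^{|u|/(2d^2)}$.

(2) If $|u|\ge d^9$, then $d^2\eta_u\le2^{-|u|/d^{10}}$.
\end{lem}

\begin{proof}
The sets of a given type in $u$ give rise to at most $|T|$ different $N$-tuples of types in the children.

(1) It follows that $s_u\ge s_v^N/|T|$, so $s_u/d\ge(s_v/d)^N$. By induction we may assume that $|v|<2d$. If $N\le d$, then $|u|<2d^2$ and $s_u>|u|\ge2d$. If $N>d$, then $s_u\ge2^{3N/4}\ge d\,2^{N/d}$. In both cases the claim holds.

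(2) Let $L\le K_u$ and $k=\frac12\log_2s_u\ge|u|/(4d^2)$. In the random pair $(g,S)$ above, the probability that $c(g)<k$ is at most $2^k/|2^u/L|\le2^{-k}$. Given $g$ with $c(g)\ge k$, the size of $S$ takes any fixed value with probability at most $k^{-1/2}$, by the Littlewood--Offord inequality of Erd\H os \cite{Er}. Hence:
\[ \eta_u\le2^{-k}+k^{-1/2}\le4d|u|^{-1/2}\le d^{-3}. \]
Next let $L_0$ be the kernel of $L$ on the children of $u$. Applying \eqref{gibbs} to one child after another, we get, for every type $O$:
\[ |O/L|\le|O/L_0|\le|T|\,\eta_v^N\,|2^u/L_0|\le|T|^2\eta_v^N\,|2^u/L|. \]
Thus $d^2\eta_u\le(d^2\eta_v)^N$, and by induction we may assume that $|v|<d^9$. If $N\le d$, then $|u|<d^{10}$ and $d^2\eta_u\le1/d\le1/2$. If $N>d$, then $d^2\eta_u\le d^2\,2^{N/2}2^{-N}\le2^{-N/d}$. Again the claim holds in both cases.
\end{proof}

Let $b=d^{12}=n^{12/25}$. The maximal nodes of size at most $b$ will be called \emph{cells}. They partition $\{1,\dots,n\}$ and are permuted by $G$. Let $G_0$ be the kernel of this action.

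\begin{prop}\label{free}
As $n\to\infty$, uniformly in $G$:
\[ [G:G_0]\,|B_n/G|\le(1+o(1))\,|B_n/G_0|. \]
\end{prop}

\begin{proof}
List the nodes of size greater than $b$, with parents before children. There are at most $n$ of them. Starting from $G$, we pass at each of these nodes $u$ from the current group $L$, which stabilizes $u$, to its kernel $L_0$ on the children of $u$. The last group is $G_0$.

Suppose that $g\in L$ induces $\pi$ on the children and fixes the $L_0$-orbit of $S$. Then the type of $S$ in one child determines its type in all children in the same cycle of $\pi$. By \eqref{gibbs}, the element $g$ fixes at most a fraction $\eta_v^{N-c(\pi)}$ of $B_n/L_0$. Burnside's lemma for $L/L_0$ gives:
\[ [L:L_0]\,|B_n/L|\le\Big(1+\sum_{1\ne\pi\in T}\eta_v^{N-c(\pi)}\Big)|B_n/L_0|. \]
If $N>d$, then the sum is at most $\exp(-d^{1/3})$ by Lemma \ref{primitive}. If $N\le d$, then $|v|>d^{11}$, so $d^2\eta_v\le2^{-d}$ by Lemma \ref{types}. In this case at most $d^{2j}$ permutations have $N-c(\pi)=j$, so the sum is at most $2^{1-d}$. Both bounds are $o(1/n)$, and the result follows by multiplying over the nodes.
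\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\fg$ be the direct sum of one copy of $\fsl_2$ for each cell $i$. It acts on $\mathbb C B_n$: the operator $e_i$ adds a point of the cell in all possible ways, $f_i$ removes one, and $h_i$ multiplies $S$ by $2|S\cap i|-|i|$. Here every $c_i$ is $1$, and we take $I_1$ to be empty. Let $V$ be the submodule of $G_0$-invariants. The orbit sums form a weight basis whose poset is $P=B_n/G_0$. Let:
\[ \Gamma=G/G_0,\qquad z=\sum_ih_i^2,\qquad \zeta=\sqrt{\max(z,n/8)}. \]
Then $\Gamma$ preserves level and $\zeta$, and $P/\Gamma=B_n/G$. We check the hypotheses of Theorem \ref{cover} for any fixed $\delta$ and all large $n$.

Condition (c) is Proposition \ref{free}. Along a cover, $z$ changes by at most $4b$, so $\zeta$ changes by $O(b/\sqrt n)=o(1)$. This gives (a).

For (b), write $V$ as an orthogonal sum of irreducible modules $V^\alpha$. Each is an external tensor product of $\fsl_2$-modules of highest weight at most $b$. On $V^\alpha$ the $h_i$ are therefore independent and bounded by $b$, so:
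\[ \bE z=\sigma_\alpha^2,\qquad \Var z\le D_\alpha\le2b^2\sigma_\alpha^2. \]
If $\sigma_\alpha^2\ge n/4$, then $D_\alpha/\sigma_\alpha^4\le8b^2/n=o(1)$. By Chebyshev's inequality, the good weight spaces then make up a fraction $1-o(1)$ of $V^\alpha$. If $\sigma_\alpha^2<n/4$, then $z<n/2$ on at least half of $V^\alpha$. So it remains to show that only $o(|P|)$ elements of $P$ have $z<n/2$.

Choose a uniform pair $(g,S)$ with $g\in G_0$ and $gS=S$. Every cycle of $g$ lies in a cell. Given $g$, the values $h_i(S)$ are therefore independent, and each is a sum of cycle lengths with independent random signs. The conditional mean of $z$ is the sum $Z$ of the squares of the cycle lengths, so $Z\ge n$. Its conditional variance is at most $b^2Z$. Hence $z<n/2$ has probability at most $4b^2/n=o(1)$.
\end{proof}

\begin{rem}
The limit theorem forces the rank distribution in each good summand to be nearly normal. For boxed plane partitions, normality is known to hold when two sides tend to infinity, and to fail when only one does \cite{Sc,BS}. So for these lattices the method reaches the whole Gaussian range. On the other hand, we have made no attempt to optimize the exponent $1/25$ in Theorem B.
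\end{rem}

\begin{rem}
Proposition \ref{general} has an additive error, so it says nothing about subsets of vanishing density, such as the extreme ranks. An exact symmetric chain decomposition would require separate control of those subsets.
\end{rem}

\end{document}
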